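\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prob}[theo]{Problem}
\newtheorem{conj}[theo]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wb}{\overline{w}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\Sq}{\mathrm{Sq}}

\begin{document}
\title{Exact values and an h-principle\\ for totally skew embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N(M)$ be the least $N$ for which the manifold $M$ has a totally
skew embedding in $\R^N$. Let $X$ be a product of real projective
spaces whose dimensions are distinct powers of $2$ with sum $n$.
Barali\'c, Prvulovi\'c, Stojanovi\'c, Vre\'cica and \v Zivaljevi\'c
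proved that $N(X)\geq 4n-2\alpha(n)+1$. They conjectured that this is
the exact value, and that it is an upper bound for all compact
$n$-manifolds. We prove that $N(X)\geq 4n-\alpha(n)$, so both
conjectures fail whenever $n$ is not a power of $2$, and that
$$N(X)=4n-\alpha(n)$$
for $n=4$ and all $n\geq 8$. For every closed $n$-manifold, $n\geq2$,
$n\neq 3$, we lower the bound $4n+1$ of Ghomi and Tabachnikov to
$4n-\alpha(n)+1$, which is within one of the best possible. The upper
bounds rest on an h-principle valid for $N>11n/3$.
\end{abstract}

\section{Introduction}

A smooth embedding of an $n$-manifold $M$ in $\R^N$ is {\em totally
skew} if two lines tangent to it at different points never meet and
are never parallel. The least possible $N$ is denoted by $N(M)$. Ghomi
and Tabachnikov \cite{GT} introduced this invariant and showed that
$$2n+1\leq N(M)\leq 4n+1,$$
the upper bound being a consequence of general position.

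\medskip
Write $\alpha(n)$ for the number of ones in the binary expansion of
$n$, and let
$$X_n=\R P^{n_1}\times\cdots\times\R P^{n_k},\qquad n=n_1+\cdots+n_k,$$
where $n_1>\cdots>n_k$ are powers of $2$, so that $k=\alpha(n)$. Using
the configuration space of ordered pairs, the authors of \cite{BPSVZ}
proved that $N(X_n)\geq 4n-2\alpha(n)+1$. They conjectured that
\begin{equation}\label{eqn:conj}
N(M^n)\leq 4n-2\alpha(n)+1
\end{equation}
for all compact manifolds of dimension $n>1$, with equality for $X_n$
\cite[Conjectures 20 and 21]{BPSVZ}. Lower bounds for quasitoric
manifolds were added in \cite{Bar}. Norfolk \cite{Nor} found a third
order condition that makes a map locally totally skew, and deduced that
$N(\R^n)=3n$ if $n$ is a power of $2$. Harrison \cite{Har} treated the
weaker condition of having no parallel tangent lines. He realized it
for every $n$-manifold in $\R^{4n-1}$ and conjectured an h-principle
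for it. To our knowledge the general bound $4n+1$ has not been
improved, and the circle is the only connected closed manifold for
which $N(M)$ has been determined.

\bigskip
In this paper we work with a vector bundle $E$ over the space of {\em
unordered} pairs of points of $M$. Its characteristic classes give
(Theorem~\ref{thm:lower})
$$N(X_n)\geq 4n-\alpha(n).$$
This contradicts (\ref{eqn:conj}) for every $n$ which is not a power of
$2$. The smallest counterexample is $\R P^2\times S^1$.

\medskip
We then show that for $N>11n/3$ the bundle $E$ carries the only
obstruction: a closed $n$-manifold has a totally skew embedding in
$\R^N$ if and only if $E$ is a subbundle of the trivial bundle of rank
$N$ (Theorem~\ref{thm:h}). Together with Cohen's immersion theorem
\cite{Cohen} this yields (Theorem~\ref{thm:upper})
$$N(M^n)\leq 4n-\alpha(n)+1\qquad(n\geq 2,\ n\neq 3).$$
If $n=2^r\geq4$ or $n=2^r+1\geq 9$ we obtain the optimal bound
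$4n-\alpha(n)$. In particular (\ref{eqn:conj}) is true for
$n=2^r\geq4$, so it is now decided in every dimension except $2$.

\medskip
For products of projective spaces all the higher obstructions vanish,
and we find (Theorem~\ref{thm:exact})
$$N(X_n)=4n-\alpha(n)\qquad(n=4\mbox{ or }n\geq 8).$$
Similarly $N(\C P^n)=8n-2$ for $n=2^r\geq 4$
(Corollary~\ref{cor:cp}). These exact values do not depend on Cohen's
theorem. We have not been able to decide whether $4n-\alpha(n)$ is an
upper bound for all closed $n$-manifolds. This question and the
remaining small dimensions are discussed in the last section.

\section{The vector bundle}\label{sec:bundle}

From now on $M$ is a closed smooth manifold of dimension $n\geq2$, and
$T=TM$. Let $F=F_2(M)=M^2\setminus\Delta$, let $\tau$ be the involution
which exchanges the two points, and put $B=F/\tau$. The line bundle
associated with the double cover $F\to B$ is denoted by $\lambda$, and
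$u=w_1(\lambda)$. Trivial bundles are written $\varepsilon^N$.

Let $E$ be the bundle over $B$ whose fibre at $\{x,y\}$ consists of the
linear functionals
\begin{equation}\label{eqn:interior}
\ell(f)=df_x(a)+df_y(b)+s\,(f(y)-f(x)),\qquad a\in T_x,\ b\in T_y,\ s\in\R,
\end{equation}
on $C^\infty(M)$. It has rank $2n+1$, and $E\cong TB\oplus\lambda$. A
smooth map $f:M\to\R^N$ defines a bundle map $jf:E\to\varepsilon^N$,
$\ell\mapsto\ell(f)$. It is a totally skew embedding exactly when $jf$
is injective on every fibre; note that this condition forces $f$ to be
an injective immersion. Define
$$\mu(M)=\min\{N\mid E\mbox{ embeds in }\varepsilon^N\}.$$

\begin{prop}\label{prop:mu}
$N(M)\geq\mu(M)$, and $\mu(M)\geq 2n+1+j$ whenever $\wb_j(E)\neq0$.
\hfill$\square$
\end{prop}

The pull-back of $E$ to $F$ is the bundle used in \cite{BPSVZ}. The
symmetry $\tau$ was exploited for $M=\R^n$ in \cite{GT,BCCLZ}, and for
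the bundle $TB$ in \cite{Har,Dav}.

\medskip
We shall need the extension of $E$ to the diagonal, which is in essence
Norfolk's \cite{Nor}. Compactify $B$ to a manifold $\Bb$ with boundary
$P(T)$ by adding the directions along which two points collide. In a
chart write $x=z-tv$, $y=z+tv$ with $|v|=1$. For $t>0$ the fibre of $E$
is spanned by the functionals $\frac12(df_x(a)+df_y(a))$ and
$$\frac{df_y(w)-df_x(w)}{2t}=\frac12\int_{-1}^1D^2f_{z+rtv}(v,w)\,dr,$$
$$\frac{3}{2t^3}\bigl(t\,df_x(v)+t\,df_y(v)-f(y)+f(x)\bigr)
=\frac34\int_{-1}^1(1-r^2)D^3f_{z+rtv}(v,v,v)\,dr,$$
where $a,w\in\R^n$. These are smooth up to $t=0$ and stay independent
there. So $E$ extends to a smooth bundle over $\Bb$, whose fibre at
$(z,[v])$ consists of the functionals
\begin{equation}\label{eqn:boundary}
\ell(f)=df_z(a)+D^2f_z(v,w)+s\,D^3f_z(v,v,v),
\end{equation}
and each $jf$ extends smoothly. Since $B\simeq\Bb$, the number $\mu(M)$
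can be computed over $\Bb$.

\section{Characteristic classes of $E$}\label{sec:classes}

Coefficients are in $\F_2$ unless we say otherwise. We use a classical
cobordism (cf.\ \cite{CF}). Let $\tau$ act on $M^2\times[-1,1]$ by
$(x,y,t)\mapsto(y,x,-t)$. Remove an open invariant tubular
neighbourhood of $\Delta\times0$, and let $W$ be the quotient of the
rest. It is a compact $(2n+1)$-manifold with
$$\partial W=M^2\sqcup Q,\qquad Q=P(T\oplus\varepsilon^1).$$
The slice $t=0$ is a copy of $\Bb$, and $TW$ restricts to $E$ on it.
The class $u$ extends over $W$ and is the tautological class on $Q$.
The slice meets $Q$ in $P(T)$, which is Poincar\'e dual to $u$ in $Q$.

\begin{lema}\label{lem:formula}
Let $c_{i,m}$ be the coefficient of $u^m$ in $(u+u^2+u^4+\cdots)^i$.
For $\theta\in H^*(M)$ and $i\geq0$,
$$\langle\wb(Q)\,\theta\,u^i,[Q]\rangle=
\sum_{l\geq 0}c_{i,n+l}\,\langle\wb_l(M)\,\Sq^{-1}\theta,[M]\rangle.$$
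This number vanishes if $i=0$, and also if $\deg\theta<\alpha(n)$.
\end{lema}

\noindent{\bf Proof:} By Wu's formula, $\langle\wb(Y)z,[Y]\rangle=
\langle\Sq^{-1}z,[Y]\rangle$ for every closed manifold $Y$. Here
$\Sq^{-1}$ is a ring homomorphism and $\Sq^{-1}u=u+u^2+u^4+\cdots$.
Integration over the fibres of $Q\to M$ sends $u^{n+l}$ to $\wb_l(M)$,
and lower powers of $u$ to zero. This gives the formula, and the case
$i=0$.

By Wu's formula on $M$, each term on the right is the value on $[M]$ of
a Steenrod operation applied to $\theta$. If an admissible $\Sq^I\theta$
is non-zero, then $I$ has excess at most $\deg\theta$, and so the degree
of $\Sq^I\theta$ is a sum of $\deg\theta$ powers of $2$. It cannot be
$n$ if $\deg\theta<\alpha(n)$. (This is the argument of Massey
\cite{Mas}.)\hfill$\square$

\begin{prop}\label{prop:vanish}
$\wb_j(E)=0$ for all $j\geq 2n-\alpha(n)$.
\end{prop}

\noindent{\bf Proof:} We show that $\wb_j(W)=0$. This class vanishes on
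$M^2$, because $\wb_l(M)=0$ for $l>n-\alpha(n)$ \cite{Mas}. It vanishes
on $Q$ by Lemma~\ref{lem:formula}, because $H^{2n-j}(Q)$ is spanned by
classes $\theta u^i$ with $\deg\theta+i\leq\alpha(n)$.

Now $\wb_j(W)$ is the restriction of a class $z$ in the Borel cohomology
$H^*_\tau(M^2\times[-1,1])=H^*_\tau(M^2)$. Since $z$ vanishes on $Q$,
the Gysin sequence provides a class $z'$, supported near
$\Delta\times0$, which agrees with $z$ in $H^*_\tau(\Delta)$. Then
$z-z'$ vanishes in $H^*_\tau(\Delta)$ and in $H^*(M^2)$. By Steenrod's
description of $H^*_\tau(M^2)$ \cite[Ch.~VIII]{SE} these two
restrictions are jointly injective. Hence $z=z'$, and $z'$ vanishes on
$W$.\hfill$\square$

\section{Products of projective spaces: lower bounds}

\begin{theo}\label{thm:lower}
Let $n_1>\cdots>n_k$ be powers of $2$ with sum $n\geq2$. Then
$$N(\R P^{n_1}\times\cdots\times\R P^{n_k})\geq 4n-\alpha(n),\qquad
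N(\C P^{n_1}\times\cdots\times\C P^{n_k})\geq 8n-2\alpha(n).$$
The same inequalities hold for $\mu$.
\end{theo}

\noindent{\bf Proof:} Let $M$ be one of the two products, with
generators $x_1,\ldots,x_k\in H^d(M)$, where $d=1$ or $2$. Its dimension
is $m=dn$. For $\theta=x_1\cdots x_k$ we have
$$\wb(M)=\prod_i(1+x_i+\cdots+x_i^{n_i-1}),\qquad
\Sq^{-1}\theta=\prod_i(x_i+x_i^2+x_i^4+\cdots+x_i^{n_i}).$$
So every monomial of $\Sq^{-1}\theta$ pairs to $1$ with the component of
$\wb(M)$ of complementary degree. By Lemma~\ref{lem:formula} with $i=1$,
the number $\langle\wb(Q)\theta u,[Q]\rangle$ counts modulo $2$ the
sequences of powers of two $a_i\leq n_i$ for which $2n-\sum a_i$ is a
power of $2$.

We claim that there is exactly one such sequence. For $k=1$ it is
$a_1=n$. For $k\geq2$ the only power of $2$ in $[n,2n)$ is $2n_1$, so
the condition reads
$$a_1+\cdots+a_k=2n_2+\cdots+2n_k.$$
The right side has $k-1$ binary digits. Therefore the multiset $\{a_i\}$
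arises from $\{2n_2,\ldots,2n_k\}$ by splitting one element into two
halves. Since $a_k\leq n_k$, the split element is $2n_k$. For $2\leq
i<k$ the number $2n_i$ can occupy only a place $j<i$. This forces
$(a_1,\ldots,a_k)=(2n_2,\ldots,2n_{k-1},n_k,n_k)$, which does satisfy
all the conditions.

Thus $\theta\,\wb_{2m-1-dk}(E)$ is non-zero on the fundamental class of
$P(T)$, and Proposition~\ref{prop:mu} gives $\mu(M)\geq 4m-dk$.
\hfill$\square$

\medskip
The corresponding bounds in \cite{BPSVZ} are $4n-2\alpha(n)+1$ and
$8n-4\alpha(n)+1$. The case $M=\R P^2\times S^1$ is easy to check
directly. Here $T$ is the sum of three copies of a line bundle with
class $x$, and $P(T)=M\times\R P^2$. If $z$ is the generator of the last
factor, then $E\cong T\oplus(T\otimes\lambda)\oplus\lambda$ has total
class $(1+x)^3(1+z)^3(1+x+z)$ on $P(T)$. Hence $\wb_3=x^2z+xz^2\neq0$
and $N(M)\geq10$, whereas (\ref{eqn:conj}) predicts at most $9$.

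\section{The h-principle}

\begin{theo}\label{thm:h}
Let $M$ be a closed manifold of dimension $n\geq2$ and let $N>11n/3$.
Then $M$ has a totally skew embedding in $\R^N$ if and only if $E$
embeds in $\varepsilon^N$.
\end{theo}

We use the removal of singularities of Gromov and Eliashberg \cite{GE},
which was brought to this circle of problems by Harrison \cite{Har}. As
in his work, the symmetry of second derivatives is a difficulty: the
functional $D^2f_z(v,w)$ lies over two different points of $\Bb$, where
a formal solution may have unrelated values. We avoid it by replacing
the last few coordinates in a single step, and by allowing the final map
to degenerate on $\partial\Bb$.

\subsection{General position}

A {\em section} will mean a smooth section of $E^*$ over $\Bb$. It is
{\em holonomic} if it equals $jf$ for a function $f$. Let $P=P(E)$, a
compact $4n$-manifold with boundary. A point $p\in P$ is a point of
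$\Bb$ together with a line $[\ell]$ in the fibre. An interior point has
two {\em ends} $x,y$, carrying the vectors $a,b$ of
(\ref{eqn:interior}). A boundary point has one end $z$. For sections
$\varphi_1,\ldots,\varphi_k$ put
$$\Sigma=\{p\in P\mid\varphi_1(\ell)=\cdots=\varphi_k(\ell)=0\}.$$
This set is compact. We write $\partial\Sigma=\Sigma\cap\partial P$ and
$\Sigma^\circ=\Sigma\setminus\partial P$.

Fix a finite-dimensional space $V\subset C^\infty(M)$ that realizes
arbitrary $4$-jets at any four points. Fix a finite-dimensional space of
sections $V'\supset jV$ that realizes arbitrary values at any two points
of $\Bb$. Some of the $\varphi_i$ will be holonomic and are perturbed by
elements of $jV$. The others, called {\em free}, are perturbed by
elements of $V'$. {\em Generic} means: for almost every such
perturbation.

Generically $\Sigma^\circ$ and $\partial\Sigma$ are manifolds, cut out
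transversally. Let $\xi$ be tangent to one of them at $p$, and represent
it by a curve $\ell(t)$ in $E$. Then $\frac{d}{dt}\varphi_i(\ell(t))=0$
at $t=0$ for all $i$. On holonomic sections this condition is given by a
functional $\dot\ell$, which $\xi$ determines modulo $\ell$. The
velocities of the ends are denoted by $\xi_x,\xi_y$, or $\xi_z$.

We use Sard's theorem in the following form. {\em Suppose that a
manifold of dimension less than $\rho$ parametrizes systems of $\rho$
linear equations on $(\varphi_1,\ldots,\varphi_k)$, each system being
independent on the space of perturbations. Then generically none of the
systems is satisfied.} Usually the same $r$ equations are imposed on
each $\varphi_i$. If they are given on holonomic sections by independent
functionals, of order at most $4$ and involving at most four points,
then $\rho=rk$.

For $k\geq3n+1$ the following situations are therefore generically
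absent. The brackets contain the number of parameters and the value of
$r$.
\begin{itemize}
\item[(a)] A point of $\Sigma^\circ$ with $a=0$ or $b=0$ $[3n;1]$, or a
point of $\partial\Sigma$ with $s=0$ and $w\in\R v$ $[3n-1;1]$.
\item[(b)] Two points of $\Sigma$ over one point of $\Bb$ $[6n-2;2]$.
\item[(c)] Two points of $\Sigma^\circ$ with a common end and parallel
vectors at that end $[6n+1;2]$.
\item[(d)] A non-zero $\xi\in T_p\Sigma^\circ$ with $\xi_x\in\R a$ and
$\xi_y\in\R b$ $[6n+1;2]$.
\item[(e)] A non-zero $\xi\in T_p\Sigma^\circ$ for which some
$\dot\ell+c\ell$ is supported at a single end $[6n-1;2]$.
\end{itemize}
In (c) the two functionals are independent by (a) and (b). For (d) and
(e), note that the second order parts of $\dot\ell$ at $x$ and $y$ are
the symmetric products $\xi_xa$ and $\xi_yb$. If both vanish, then by
(a) the vector $\xi$ is tangent to a fibre of $P$. Consequently
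\begin{equation}\label{eqn:inj}
\xi\longmapsto\dot\ell\bmod\ell\quad\mbox{is injective.}
\end{equation}

Call the end $x$ of $p\in\Sigma^\circ$ {\em good} if it is not an end of
any other point of $\Sigma$, and no non-zero $\xi\in T_p\Sigma^\circ$
has $\xi_x\in\R a$.

\begin{lema}\label{lem:good}
If $3k>10n$, then generically every point of $\Sigma^\circ$ has a good
end.
\end{lema}

\noindent{\bf Proof:} We have $k\geq3n+1$, so (a)--(e) are excluded. If
$x$ is not good, there is a witness of one of three types:
\begin{itemize}
\item[(I)] another point of $\Sigma^\circ$, with ends $x$ and $z$;
\item[(II)] a point of $\partial\Sigma$ with end $x$;
\item[(III)] a line $\R\xi\subset T_p\Sigma^\circ$ with $\xi_x\in\R a$.
\end{itemize}
For given $p$, a witness depends on at most $3n$ parameters, and it
imposes one more equation on each $\varphi_i$, given by a functional
$\ell'$. In type (I), $z\neq y$ by (b), and $\ell'$ has order one at $z$
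by (a). In type (II), $\ell'$ is supported at $x$ and has order at least
two by (a). In type (III), $\ell'=\dot\ell$. In all cases $\ell$ and
$\ell'$ are independent.

Suppose that $y$ also has a witness, with functional $\ell''$. We check
that $\ell,\ell',\ell''$ are independent; up to symmetry there are four
cases.

Let the witness at $x$ be of type (I). If $z$ is not in the support of
$\ell''$, then $\ell'$ cannot enter a linear relation, and we are done.
Otherwise the second witness is of type (I) with ends $y,z$. By (c) the
first order parts of $\ell$ and $\ell'$ at $x$ are independent, so again
there is no relation.

If both witnesses are of type (II), compare the parts of order at least
two at $x$ and at $y$. For types (II) and (III) a relation would
contradict (e). If both are of type (III), a relation makes the two
lines equal by (\ref{eqn:inj}), which contradicts (d).

So a point without good ends gives $3k$ independent equations depending
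on at most $4n+3n+3n=10n$ parameters.\hfill$\square$

\subsection{Construction of the coordinate functions}

Let $\psi=(\psi_1,\ldots,\psi_m)$ be sections with $\psi(\ell)\neq0$ on
$\Sigma$. For $f:M\to\R^m$ define a continuous function on $\Sigma$,
linear in $f$, by
$$q_f(p)=\langle\ell(f),\psi(\ell)\rangle/|\psi(\ell)|^2.$$

\begin{lema}\label{lem:bump}
If $\Sigma$ is generic and $3k>10n$, then for each $p\in\Sigma^\circ$
there is a smooth $f$ with $q_f\geq0$ on $\Sigma$ and $q_f(p)>0$.
\end{lema}

\noindent{\bf Proof:} Let $x$ be a good end of $p$. On a small
neighbourhood $O$ of $p$ in $\Sigma^\circ$, the end near $x$ defines an
embedding $e:O\to M$, and $a$ is not tangent to $e(O)$. Choose the
functionals $\ell_{p'}$ continuously for $p'\in O$. After shrinking $O$
we have a function $h$ vanishing on $e(O)$ with $dh(a_{p'})>0$, and
$\langle\psi(\ell_p),\psi(\ell_{p'})\rangle>0$, for all $p'\in O$.

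By compactness of $\Sigma$, the point $x$ has a neighbourhood $U$ such
that every point of $\Sigma$ with an end in $U$ lies in $O$ and has its
other end outside $U$. Let $\chi\geq0$ be supported in $U$ with
$\chi(x)>0$. Then $\ell_{p'}(\chi h)=\chi(e(p'))\,dh(a_{p'})$ for the
points with an end in $U$, and the value is zero for all other points of
$\Sigma$. Take $f=\chi h\,\psi(\ell_p)$.\hfill$\square$

\medskip
We shall use the following consequence of compactness three times.
\begin{itemize}
\item[$(*)$] Let $A\subset A'\subset\Sigma$ be closed and let $q_f>0$ on
$A$. Suppose that for each $p\in A'\setminus A$ there is a $g$ with
$q_g\geq0$ on $A'$ and $q_g(p)>0$. Then, by adding large multiples of
finitely many such $g$ to $f$, we can make $q_f>0$ on $A'$.
\end{itemize}

\begin{lema}\label{lem:step}
Let $m=1$, $3k>10n$ and $2k>7n-2$, and suppose that at least $4n-1-k$ of
the sections $\varphi_i$ are free. Then for generic $\Sigma$ there is a
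smooth function $f$ with $q_f>0$ on all of $\Sigma$.
\end{lema}

\noindent{\bf Proof:} By (a), a point of $\partial\Sigma$ either has
order three, with symbol $sv^3$, or has order two, with symbol $vw$ and
$w\notin\R v$.

{\em Generically, distinct points of $\partial\Sigma$ have distinct
ends.} Two points with the same end and independent functionals depend
on $(4n-1)+(3n-1)<2k$ parameters. If the functionals are proportional,
the two points have different directions. Comparing symbols, we see that
$\ell=df_z(a)+D^2f_z(v,w)$ and that the directions are $[v]$ and $[w]$.
This configuration has $4n-2$ parameters. It imposes one equation on
each holonomic section and two on each free one, hence at least $4n-1$
in all.

{\em Generically, no non-zero $\xi\in T_p(\partial\Sigma)$ has
$\xi_z\in\R v$, nor $\xi_z\in\R w$ if $p$ has order two.} There are
again at most $7n-2$ parameters, so it is enough to see that
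$\dot\ell=c\ell$ implies $\xi=0$. If $s\neq0$, the fourth order part
$s\xi_zv^3$ of $\dot\ell$ gives $\xi_z=0$, and then
$\dot sv^3+3sv^2\dot v=csv^3$ gives $\dot v\in\R v$. If $s=0$, the third
order part $\dot sv^3+\xi_zvw$ gives $\dot s=0$ and $\xi_z=0$, and then
$\dot vw+v\dot w=cvw$ gives $\dot v\in\R v$. In both cases $\xi$ is
tangent to a fibre of $P$, and so $\xi=0$.

Thus the ends embed $\partial\Sigma$ as a submanifold $Z\subset M$. For
$p\in\partial\Sigma$ choose a function $h$ vanishing on $Z$ with
$dh(v)\neq0$, and also $dh(w)\neq0$ if $p$ has order two. Let $\chi$ be
a bump function with small support around the end of $p$. On
$\partial\Sigma$ we have
$$\ell(\chi h^3)=6s\chi\,dh(v)^3,\qquad
\ell(\chi h^2)=2\chi\,dh(v)\,dh(w)\quad\mbox{if }s=0.$$
Using the functions $\pm\chi h^2$ in $(*)$, we make $q_f$ positive on
the closed set of points of order two. With the functions $\pm\chi h^3$
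centred at points of order three we make it positive on
$\partial\Sigma$. Finally Lemma~\ref{lem:bump} and $(*)$ make it
positive on $\Sigma$.\hfill$\square$

\medskip\noindent
{\bf Proof of Theorem~\ref{thm:h}:} Only sufficiency needs a proof, and
by \cite{GT} we may assume that $\delta=4n-N\geq0$. Put
$m=\max(\delta,1)$. Since $\delta<n/3$ and $n\geq2$, we have
$3(N-m)>10n$ and $2(N-1)>7n-2$.

An embedding of $E$ in $\varepsilon^N$ gives sections
$\varphi_1,\ldots,\varphi_N$ without a common zero on $P$. This property
survives small perturbations. We make $\varphi_1,\ldots,\varphi_{N-m}$
holonomic one at a time. At the $i$-th step take $\psi=\varphi_i$, and
let $\Sigma$ be the zero set of the other $k=N-1$ sections, slightly
perturbed. Of these, $N-i\geq\delta=4n-1-k$ are free. So
Lemma~\ref{lem:step} gives a function $f_i$ such that $jf_i$ has no zero
on $\Sigma$, and we replace $\varphi_i$ by $jf_i$.

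Now let $\Sigma$ be the zero set of $jf_1,\ldots,jf_{N-m}$, again
slightly perturbed, and let $\psi$ consist of the last $m$ sections. By
Lemma~\ref{lem:bump} there are countably many maps $g_\nu:M\to\R^m$ with
$q_{g_\nu}\geq0$ such that the open sets $\{q_{g_\nu}>0\}$ cover
$\Sigma^\circ$. Choose $\epsilon_\nu>0$ so small that
$g=\sum\epsilon_\nu g_\nu$ converges in $C^\infty$. Then $q_g>0$ on
$\Sigma^\circ$. Hence $f=(f_1,\ldots,f_{N-m},g)$ has $\ell(f)\neq0$ for
every non-zero $\ell\in E$ over $B$, and $f$ is a totally skew
embedding.\hfill$\square$

\section{General upper bounds}

\begin{prop}\label{prop:formal}
For every closed $n$-manifold, $n\geq2$, we have
$\mu(M)\leq4n-\alpha(n)+1$. If $n=2^r$ or $n=2^r+1$ with $r\geq2$, then
$\mu(M)\leq4n-\alpha(n)$.
\end{prop}

\noindent{\bf Proof:} Cohen's theorem \cite{Cohen} states that a closed
manifold of dimension $m>1$ immerses in $\R^{2m-\alpha(m)}$. Apply it to
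the double of $W$. Since $\alpha(2n+1)=\alpha(n)+1$, the bundle $TW$,
and with it $E$, embeds in $\varepsilon^{4n+1-\alpha(n)}$.

For the second assertion we may assume that $M$ is connected. Indeed,
over the product of two different components $E$ is $(T\times
T)\oplus\varepsilon^1$, which embeds in $\varepsilon^{4n-2\alpha(n)+1}$.
Then $\Bb$ has the homotopy type of a complex of dimension at most
$2n-1$. We need a section of a bundle over it whose fibre is the Stiefel
manifold $V_{N,2n+1}$, where $N=4n-\alpha(n)$. The fibre is
$(q-1)$-connected for $q=N-2n-1$. The first obstruction is
$\wb_{q+1}(E)$ if $q$ is odd. If $q$ is even, it is the Bockstein
$\beta\wb_q(E)$, with integer coefficients twisted by $w_1(E)$
\cite[\S38]{St}.

Let $n=2^r+1$. Then $q=2n-3\equiv3\pmod4$, so $\pi_{q+1}(V_{N,2n+1})=0$
\cite{Pae}, a fact used in the same way in \cite{Dav}. The only
obstruction is $\wb_{2n-2}(E)$, and it vanishes by
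Proposition~\ref{prop:vanish}.

Let $n=2^r$. The only obstruction is the restriction of
$\beta\wb_{2n-2}(W)$. Let $c\in H_2(W,\partial W;\Z)$ be the Poincar\'e
dual of this class. Since $n\geq3$, the group $H_2(W;\Z)$ agrees with
$H_2$ of the Borel construction $(M^2)_{h\tau}$. The Serre spectral
sequence shows that $H_2(M^2;\Z)$ maps onto it, because
$H_2(\Z/2;\Z)=0$ and $H_1(M^2;\Z)$ is an induced module. So the boundary
map is injective on $H_2(W,\partial W;\Z)$, and it suffices to prove
$\partial c=0$.

The component of $\partial c$ in $M^2$ is zero, since $M$ immerses in
$\R^{2n-1}$. The component in $Q$ lies in $H_1(Q;\Z)\cong
H_1(M;\Z)\oplus\Z/2$, where the second coordinate is evaluation of $u$.
That coordinate is zero, because $u$ extends over $W$ and $\partial c$
bounds in $W$. The first coordinate is the Bockstein of the image in
$H_2(M;\F_2)$ of the Poincar\'e dual of $\wb_{2n-2}(Q)$. This image is
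zero by the case $i=0$ of Lemma~\ref{lem:formula}.\hfill$\square$

\medskip
The inequality $3(\alpha(n)-1)<n$ holds for all $n\geq2$ except $n=3$,
and $3\alpha(n)<n$ holds for $n=4$ and for $n\geq8$. Hence
Theorems~\ref{thm:lower} and \ref{thm:h} and
Proposition~\ref{prop:formal} give the following.

\begin{theo}\label{thm:upper}
Let $N_{\max}(n)$ be the largest value of $N(M)$ among closed
$n$-manifolds. For $n\geq2$, $n\neq3$,
$$4n-\alpha(n)\leq N_{\max}(n)\leq4n-\alpha(n)+1,$$
and $10\leq N_{\max}(3)\leq12$. If $n=2^r\geq4$ or $n=2^r+1\geq9$, then
$N_{\max}(n)=4n-\alpha(n)$.\hfill$\square$
\end{theo}

The upper bounds pass to compact manifolds with boundary by doubling.

\begin{cor}\label{cor:cp}
If $n=2^r\geq4$, then $N(\C P^n)=8n-2$.
\end{cor}

\noindent{\bf Proof:} Two distinct points of $\C P^n$ span a plane in
$\C^{n+1}$. This defines a map from $B$ to the Grassmannian
$G_2(\C^{n+1})$, whose real dimension is $4n-4$. Let $\gamma$ be the
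pull-back of the tautological bundle. The Euler sequence of $\C P^n$
gives $TB\oplus\varepsilon^2\oplus2\lambda\cong(n+1)\gamma^*$, and the
right side has a stable inverse $\nu$ of real rank $4n-4$. So
$E\oplus\lambda\oplus\nu$ is stably trivial of rank $8n-2>\dim B$, hence
trivial. Apply Theorems~\ref{thm:h} and \ref{thm:lower}.\hfill$\square$

\section{Products of projective spaces: exact values}

\begin{theo}\label{thm:exact}
Let $X=X_n=\R P^{n_1}\times\cdots\times\R P^{n_k}$, where
$n_1>\cdots>n_k$ are powers of $2$ with sum $n$. Then
$\mu(X)=4n-\alpha(n)$ for $n\geq4$, and
$$N(X)=4n-\alpha(n)\qquad\mbox{for $n=4$ and for all $n\geq8$.}$$
\end{theo}

By Theorems~\ref{thm:lower} and \ref{thm:h} we only have to embed $E$ in
$\varepsilon^N$, where $N=4n-k$. Proposition~\ref{prop:formal} does this
if $k=1$, or if $k=2$ and $n_2=1$. So we assume that $n_1\geq4$ and
$n_2\geq2$, and write $M_i=\R P^{n_i}$. The idea is that each factor
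$M_i$ improves by one the connectivity of a spectrum that carries the
obstruction. The obstruction then lands in a lowest homotopy group,
where Stiefel--Whitney classes detect it.

\subsection{The obstruction}

We use the standard criterion in the metastable range: if $\dim
B+1<2(N-{\rm rank}\,E)$, then $E$ embeds in $\varepsilon^N$ exactly when
the stable cohomotopy Euler class $\gamma$ of ${\rm
Hom}(H,\varepsilon^N)$ over $P(E)$ vanishes. Here $H$ is the Hopf line
bundle. This follows from \cite{HH} and Freudenthal's theorem; see
\cite{Cr} and \cite[Part II, \S4]{CJ}. In our case the inequality reads
$2n>2k+3$, and it holds because $n\geq6$.

Let $G=\langle\tau\rangle\times\langle\iota\rangle\cong\Z/2\times\Z/2$.
Let $\lambda$ and $\sigma$ be the sign representations of the two
factors, and $\lambda\sigma$ their tensor product. We work with spectra
with a $G$-action in the Borel sense, and write $Z^{hG}$ and $Z_{hG}$
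for homotopy fixed points and homotopy orbits. For a $G$-vector bundle
$\zeta$ over $Y$, let $\Gamma(Y;-\zeta)$ be the spectrum of sections of
the fibrewise sphere $S^{-\zeta}$, and let $D(Y)=\Gamma(Y;0)$.

Let $\iota$ act trivially on $X^2$, and put $\tilde E=(T\times
T)\otimes\sigma\oplus\lambda\sigma$. The sphere bundle $Y=S(\tilde E|_F)$
is a free $G$-space of finite homotopy type, with quotient $P(E)$. So
the norm map is an equivalence, and
$$\gamma\in\pi_0(D(Y)\wedge S^{N\sigma})^{hG}\cong
\pi_0(D(Y)\wedge S^{N\sigma})_{hG}.$$
Put $C=\Gamma(F;-\tilde E)$. The Gysin cofibre sequence $C\to D(F)\to
D(Y)$ sends $\gamma$ to a class
$$o\in\pi_{-1}(C\wedge S^{N\sigma})_{hG}.$$
Since $N>2n=\dim F$, the group $\pi_0(D(F)\wedge S^{N\sigma})_{hG}$ is
zero. It is therefore enough to prove that $o=0$.

The mod $2$ Euler class $w_1(H)^N$ vanishes, since $\wb_j(E)=0$ for
$j\geq N-2n$ by Proposition~\ref{prop:vanish}. Hence {\em the mod $2$
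Hurewicz image of $o$ is zero}.

\subsection{Lifting to a highly connected spectrum}

Let $\tilde E_i=(TM_i\times TM_i)\otimes\sigma$, and define a cofibre
sequence
$$L_i\longrightarrow K_i=\Gamma(M_i^2;-\tilde E_i)\longrightarrow
C_i=\Gamma(F_2(M_i);-\tilde E_i).$$
By Atiyah duality, $L_i\to K_i$ is the map of Thom spectra
$M_i^{-4TM_i}\to(M_i^2)^{-2T(M_i^2)}$ induced by the diagonal. Both
bundles are orientable. So both spectra have lowest homotopy group $\Z$,
in degree $-4n_i$, and the map is an isomorphism on it. Let $L_i'$ and
$K_i'$ be the connective covers obtained by killing this group. The
cofibre of $L_i'\to K_i'$ is still $C_i$.

The diagonal of $X$ is the product of the diagonals of the $M_i$. Hence
$C$ is the cofibre of
$S^{-\lambda\sigma}\wedge\bigwedge L_i\to
S^{-\lambda\sigma}\wedge\bigwedge K_i$. Define $C'$ as the cofibre of
$$S^{-\lambda\sigma}\wedge\bigwedge_iL_i'\longrightarrow
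S^{-\lambda\sigma}\wedge\bigwedge_iK_i'.$$

\begin{lema}\label{lem:lift}
The class $o$ lifts to $\pi_{-1}(C'\wedge S^{N\sigma})_{hG}$.
\end{lema}

\noindent{\bf Proof:} Let $a:S^0\to S^\lambda$ be the inclusion. Call
$Z$ {\em nilpotent} if $a^j:Z\to S^{j\lambda}\wedge Z$ is equivariantly
null for some $j$. This property is preserved by extensions and by smash
products with arbitrary spectra. The spectra $C$ and $C_i$ are
nilpotent, because the configuration spaces map equivariantly to a
sphere $S(j\lambda)$. The map defining $C'$ is a composite of $k$ maps,
and the cofibre of the $i$-th one has $C_i$ as a smash factor. So $C'$
is nilpotent too.

Immerse $M_i$ in $\R^{2n_i-1}$. This embeds $\tilde E_i$ in the
representation $U_i=(2n_i-1)(\sigma\oplus\lambda\sigma)$ and gives a map
$S^{-U_i}\to K_i$. The source has dimension $-4n_i+2$, so the map lifts
to $K_i'$. Put $U=\lambda\sigma\oplus\bigoplus U_i$. Then the map
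$e:S^{-U}\to C$ defined by the embedding $\tilde E\subset U$ lifts to a
map $e':S^{-U}\to C'$.

Choose an equivariant map $F\to S(j\lambda)$ and let
$D_j=D(S(j\lambda))$. We obtain a map of free $G$-spaces $Y\to
S(U)\times S(j\lambda)$, and a map of Gysin sequences from
$$S^{-U}\wedge D_j\to D_j\to D(S(U)\times S(j\lambda))$$
to $C\to D(F)\to D(Y)$. Its first component $\hat e:S^{-U}\wedge D_j\to
C$ extends $e$. By naturality of the Euler class of $N\sigma$, the class
$o$ is in the image of the map induced by $\hat e$. It remains to factor
$\hat e$ through $C'$ for large $j$.

There is a cofibre sequence $S^{-j\lambda}\to S^0\to D_j$ whose first
map is $a^j$. As $C'$ is nilpotent, $e'$ extends over $S^{-U}\wedge D_j$
once $j$ is large. Composing with $C'\to C$ we get a second extension of
$e$, which differs from $\hat e$ by a map $\Sigma S^{-U-j\lambda}\to C$.
Passing from $j$ to $j'>j$ multiplies this difference by $a^{j'-j}$, and
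so eventually kills it.\hfill$\square$

\subsection{The lowest homotopy group}

Let $\Pi_i=\pi_{1-4n_i}K_i$. Let $\eta_i\in\Pi_i$ be the product of the
Hopf map $\eta$ with the generator of $\pi_{-4n_i}K_i$. Then
$\Pi_i/\langle\eta_i\rangle=H_1(M_i^2;\Z)$. The spectrum
$S^{N\sigma-\lambda\sigma}\wedge\bigwedge K_i'$ has lowest homotopy
group $\bigotimes\Pi_i$, in degree $N-1-4n+k=-1$, and the same spectrum
built from the $L_i'$ has no homotopy below this degree. By
Lemma~\ref{lem:lift}, $o$ is therefore in the image of the $G$-invariant
homomorphism
$$\Psi:\bigotimes_i\Pi_i\longrightarrow\pi_*\Bigl(\bigwedge_iK_i\Bigr)
\longrightarrow\pi_{-1}(C\wedge S^{N\sigma})_{hG}.$$

\begin{lema}\label{lem:eta}
$\Psi$ factors through $\bigotimes_iH_1(M_i^2;\F_2)$.
\end{lema}

\noindent{\bf Proof:} Forgetting the action, $K_1=R\wedge R$, where
$R=M_1^{-2TM_1}$ is a suspension of the stunted projective spectrum with
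cells in dimensions $q,\ldots,q+n_1$, and $q=-2n_1-2\equiv2\pmod4$. Its
$(q+1)$-skeleton is $S^q\vee S^{q+1}$. The $(q+2)$-cell is attached by
$(\eta,2)$, and the $(q+3)$-cell is attached to the $(q+1)$-cell by
$\eta$. It follows that $\pi_{q+1}=\Z/4$, with twice the generator equal
to $\eta$ on the bottom cell, and that $\pi_{q+2}=0$ (cf.\ \cite{Pae}).
The group $\Pi_1$ is generated by the classes coming from the two copies
of $R$. Hence
$$\eta\,\Pi_1=0,\qquad\eta_1\in2\Pi_1.$$
By the first relation, $\Psi$ kills every tensor with a factor $\eta_i$,
$i\neq1$. Since $n_2\geq2$, the group $H_1(M_2^2;\Z)$ is killed by $2$,
so $2\Pi_2\subset\langle\eta_2\rangle$. Thus $\Psi$ kills all multiples
of $2$. By the second relation it also kills every tensor with the
factor $\eta_1$.\hfill$\square$

\medskip\noindent
{\bf Proof of Theorem~\ref{thm:exact}:} The space
$\bigotimes_iH_1(M_i^2;\F_2)$ has a basis indexed by the subsets
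$S\subset\{1,\ldots,k\}$. The element $t_S$ is the torus in $X^2$ which
is the product of the circles $\R P^1\subset M_i$, taken in the first
copy of $X$ for $i\in S$ and in the second copy for $i\notin S$. The
involution $\tau$ exchanges $t_S$ and $t_{S^c}$. Therefore
$$o=\sum_{\{S,S^c\}}c_S\,\Psi(t_S),\qquad c_S\in\F_2.$$
By the Thom isomorphism the mod $2$ Hurewicz image of $o$ lies in
$H_k((X^2)_{hG},\Delta_{hG})$. Projecting to
$H_k((X^2)_{h\tau},\Delta_{h\tau})$, we find that $\sum c_S[t_S]=0$ in
this group.

Let $x_S=\prod_{i\in S}x_i\in H^*(X)$. The transfer of $x_S\times
x_{S^c}$ is a class in $H^k((X^2)_{h\tau})$ that vanishes on
$\Delta_{h\tau}$, so it comes from a relative class. It restricts to
$x_S\times x_{S^c}+x_{S^c}\times x_S$ on $X^2$. Hence it takes the value
$1$ on $t_S$ and $t_{S^c}$, and $0$ on the other tori. It follows that
all $c_S$ vanish, and $o=0$.\hfill$\square$

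\section{Concluding remarks}

\subsection{Totally nonparallel immersions}

Davis \cite{Dav} proved that $F_2(\R P^n)/\tau$ does not immerse in
$\R^{4n-2}$ when $n$ is a power of $2$. The introduction of \cite{Har}
remarks that this gives $N(\R P^n)\geq4n$. That would follow if $E$ were
$TB\oplus\varepsilon^1$, but the line bundle $\lambda$ is not trivial.
Indeed $E\oplus\varepsilon^1$ is pulled back from the Grassmannian
$G_2(\R^{n+1})$, which has dimension $2n-2$, and
Theorem~\ref{thm:exact} shows that $N(\R P^n)=4n-1$ for $n=2^r\geq4$.
The theorems of \cite{Har} on totally nonparallel immersions are not
affected.

\subsection{Open problems}

Theorem~\ref{thm:upper} leaves two possible values for $N_{\max}(n)$.
Proposition~\ref{prop:vanish} shows that Stiefel--Whitney classes cannot
force the larger one, and Theorem~\ref{thm:exact} shows that the
products $X_n$ do not attain it for $n\geq8$. This suggests the
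following replacement for (\ref{eqn:conj}).

\begin{conj}
Every closed manifold of dimension $n\geq2$ has a totally skew embedding
in $\R^{4n-\alpha(n)}$.
\end{conj}

For $n\geq8$ this is, by Theorem~\ref{thm:h}, equivalent to the
inequality $\mu(M)\leq4n-\alpha(n)$, a question in homotopy theory.

\begin{prob}
How far can the range $N>11n/3$ in Theorem~\ref{thm:h} be extended?
\end{prob}

Some restriction is necessary, since the circle has $\mu=3$ and $N=4$. A
wider range would settle the dimensions $n=2,3,5,6,7$ omitted from
Theorem~\ref{thm:exact}. At present we know that $N(X_n)$ is
$4n-\alpha(n)$ or $4n-\alpha(n)+1$ for $n=2,5,6,7$, and that $10\leq
N(\R P^2\times S^1)\leq12$. In particular every closed surface has a
totally skew embedding in $\R^8$, and $N(\R P^2)$ is $7$ or $8$.

\end{document}
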